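# Exact Scaling Functions of Random Resistor Networks Under Biased Percolation at Low Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, at low temperature, the stationary regime of a 2-D resistor network in which Joule heating drives the breaking and recovery of resistors. The average resistance, its relative variance $\Sigma$ and its autocorrelation are obtained in closed form, with proved error bounds, for networks whose size is exponentially large in the activation energy. Both exponents at the onset of nonlinearity equal 2. Beyond the onset the noise is not a power law: it tends to the parameter-free function $\Sigma/\Sigma_0=2^{(I/I_0)^2}$, where $I_0$ is the current that doubles the noise. The scale $I_0$ contains a lattice constant $3(1-2/\pi)^2$, which mean-field theory misses because a defect is colder than its surroundings.

## 1. Introduction and model

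A disordered conductor under a large current responds nonlinearly, and its noise grows, well before it fails [1,2]. Percolation models describe the failure itself [3]. Pennetta, Reggiani, Alfinito and Trefan [4] studied a random resistor network that also has a stationary regime, because broken resistors can recover. For the average resistance $\langle R\rangle$ and the relative variance $\Sigma=\operatorname{Var}R/\langle R\rangle^2$, their simulations gave

$$\frac{\langle R\rangle}{\langle R\rangle_0}\simeq 1+(I/I_0)^{\theta},\qquad \frac{\Sigma}{\Sigma_0}\simeq 1+(I/I_0)^{\eta},$$

with $\theta=2.1\pm0.1$ and $\eta=4.1\pm0.1$. Here $I_0$ marks the onset of nonlinearity, and the subscript on $\langle R\rangle_0$ and $\Sigma_0$ denotes zero bias.

Later simulations at constant current found quadratic noise at moderate bias, parameter-dependent noise exponents between 4 and 5.5 near breakdown, and a Lorentzian spectrum [5,6]. The fluctuations appear Gaussian in large networks away from the percolation threshold [7]. On the analytical side, the defect fraction is known at zero bias [8]. Ref. [5] estimates its first correction by giving all resistors the same temperature. To our knowledge, the scaling functions have not been derived.

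Here we derive them for the full algorithm of Ref. [4], in the regime where defects are rare but may be very numerous. The main difficulty is that defects interact through dipolar fields, which are not summable in two dimensions.

The nodes are $(x,y)$ with $0\le x,y\le N$. The columns $x=0$ and $x=N$ are conducting bars, between which a constant current $I$ flows. There are $2N^2$ resistors (bonds), of which $N_h=N(N+1)$ are horizontal. Their resistances and temperatures obey

$$r_e=r_0[1+\alpha(T_e-T_0)],\qquad T_e=T_0+A\Big[r_ei_e^2+\frac{3}{4N_{neig}}\sum_{b}(r_bi_b^2-r_ei_e^2)\Big].$$

The sum runs over the $N_{neig}$ bonds, broken or not, that share a node with $e$. Away from the edges $N_{neig}=6$. Bonds break with probability $W_D=e^{-E_D/k_BT_e}$ and recover with probability $W_R=e^{-E_R/k_BT_e}$. We set

$$\lambda=\frac{E_D}{k_BT_0},\qquad \mu=\frac{E_R}{k_BT_0},\qquad a=\alpha T_0,\qquad u=\frac{Ar_0I^2}{2T_0(N+1)^2}.$$

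We measure currents in units of $I/(N+1)$, and write $\rho=r/r_0$ and $\tau=(T-T_0)/T_0$.

Each time step has two half-steps $s$. Bonds break at odd $s$ and recover at even $s$, independently, with probabilities computed from $\tau_{s-1}$. This gives the set $\omega_s$ of defects. Then

$$\rho_s=1+a\tau_{s-1},\qquad P_s=\rho_si_s^2,\qquad \tau_s=u\,MP_s, \tag{1}$$

where $i_s$ solves Kirchhoff's equations for $(\omega_s,\rho_s)$. Initially $\omega_0=\emptyset$ and $\tau_{-1}=0$. The matrix $M$ is nonnegative, bounded and of finite range. Away from the edges,

$$(MP)(e)=\tfrac12P(e)+\tfrac14\sum_bP(b).$$

The resistance at time $t$ is $R(t)=r_0X_{2t}/(N+1)^2$, where $X_s=\sum_eP_s(e)$.

A finite network eventually breaks at any bias, so stationarity means a long plateau in time. To keep ensemble averages finite, we cap $R$ at $2r_0$ and give it that value after breakdown.

## 2. Results

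In Eq. (1), $I$, $r_0$ and $A$ enter only through $u$. Every threshold current is therefore exactly proportional to $r_0^{-1/2}$, for all parameters, as the fitted exponent $0.51\pm0.01$ of Ref. [4] suggested.

Define

$$\kappa=3\Big(1-\frac2\pi\Big)^2\approx0.396,\qquad \bar\tau=\frac{u}{1-au},\qquad W_*=e^{-\mu/(1+\kappa u)},$$

$$p(u)=e^{-\lambda/(1+\bar\tau)}\,\frac{1-W_*}{W_*}. \tag{2}$$

Bonds break at the ambient heating $\bar\tau$. A broken horizontal bond recovers at the lower heating $\kappa u$, because the current avoids it.

**Theorem.** *For every $K\ge2$ there are $u_0,\lambda_0,C>0$ with the following property. Let $\lambda\ge\lambda_0$ and*

$$0\le a\le K,\quad \tfrac1K\le\mu\le(1-\tfrac1K)\lambda,\quad e^{\lambda/K}\le N\le e^{K\lambda},\quad u\le u_0,\quad a\mu u^2\le u_0 .$$

*Put $\varepsilon=e^{-\lambda/32K}$ and $\Delta=\varepsilon+au(1+\mu u)$. With probability at least $1-e^{-\lambda}$, the network survives until time $e^{K\lambda}$. For $C\lambda e^{\mu}\le t\le t+k\le e^{K\lambda}$,*

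$$\langle R(t)\rangle=\frac{r_0N}{N+1}\Big[\frac1{1-au}+2p(u)+O\big(\varepsilon\,[au+p(u)]\big)\Big], \tag{3}$$

$$\frac{\operatorname{Cov}(R(t),R(t+k))}{\langle R(t)\rangle^2}=\frac{4p(u)}{N(N+1)}\Big[(1-W_*)^k+O(\Delta)\Big]. \tag{4}$$

*The implied constants depend only on $K$. If $\Delta\to0$ and $N^2p(u)\to\infty$, the standardized $R(t)$ converges in law to a Gaussian.*

The hypotheses cover $T_0\to0$ at fixed $0<E_R<E_D$. Dividing by the zero-bias values gives the two scaling functions:

$$\frac{\langle R\rangle}{\langle R\rangle_0}=\frac1{1-au}+2[p(u)-p(0)]+O\big(\varepsilon[au+p(u)]\big),\qquad \frac{\Sigma}{\Sigma_0}=\frac{p(u)}{p(0)}\,[1+O(\Delta)].$$

For $\alpha=0$ the relative errors are exponentially small in $\lambda$. This remains true at fixed $u$, where the bias amplifies the noise by an exponentially large factor.

The natural bias variable is

$$z=(\lambda-\kappa\mu)u=\frac{(E_D-\kappa E_R)\,Ar_0I^2}{2k_BT_0^2(N+1)^2}.$$

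For bounded $z$, Eq. (2) gives $\ln[p(u)/p(0)]=z+O(z/\lambda)$, and $\Delta=\varepsilon+O(z/\lambda)$. This is the linearization of the Arrhenius exponent familiar from Frank-Kamenetskii's theory of combustion. Hence, as $\lambda\to\infty$ with $z$ bounded and $z/\varepsilon\to\infty$,

$$\frac{\langle R\rangle}{\langle R\rangle_0}-1\sim au+2p(0)(e^z-1),\qquad \frac{\Sigma}{\Sigma_0}-1\sim e^z-1, \tag{5}$$

where $\sim$ means that the ratio tends to 1. Three consequences follow.

1. **The onset exponents are $\theta=\eta=2$.** They hold throughout the exponentially wide range $\varepsilon\ll z\ll1$.

2. **The noise has a universal scaling function.** If $I_0$ is defined by $\Sigma(I_0)=2\Sigma_0$, then
$$\Sigma/\Sigma_0\to2^{(I/I_0)^2},$$
whatever the values of $E_R$, $\alpha$, $A$, $r_0$ and $N$ allowed by the theorem.

3. **Larger noise exponents are only local slopes.** The logarithmic slope of $e^z-1$ against $I$ is $2z/(1-e^{-z})$. It equals 4.1 at $z\approx1.66$ and keeps increasing. At fixed $a>0$ the term $au$ dominates the resistance, which stays quadratic. A fit over a finite range therefore gives $\theta\approx2$ together with $\eta>2$.

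Equation (2) can be compared with published data. Ref. [5] uses $E_D=0.17$ eV, $E_R=0.043$ eV, $T_0=300$ K, $A=5\times10^5$ K/W, $r_0=1\,\Omega$ and $N=75$. It writes $\Sigma/\Sigma_0=1+c'(I/0.090\,\mathrm{A})^2$ at moderate bias. The slope of $\ln p$ at $u=0$ is $\lambda-\kappa\mu/(1-e^{-\mu})$, which gives:

| | Eqs. (2), (4) | With $\kappa=1$ (mean field) | Simulations of Ref. [5] |
|---|---|---|---|
| $\Sigma_0$ | $4.2\times10^{-6}$ | $4.2\times10^{-6}$ | $(4.0\pm0.1)\times10^{-6}$ |
| $c'$ | $6.7\times10^{-3}$ | $5.3\times10^{-3}$ | $(6.6\pm0.4)\times10^{-3}$ |

This comparison is only indicative. Those simulations have $\lambda\approx6.6$, and we have not made $\lambda_0$ or $u_0$ explicit. The theorem does not cover dense disorder or the immediate vicinity of breakdown.

## 3. Derivation

We show that the resistance is, up to a small remainder, a sum of independent pulses, one for each defect. Constants $c,C$ depend only on $K$. We take $u_0$ small and $\lambda_0$ large in terms of $K$.

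### 3.1 Currents around sparse defects

Set $L=e^{\lambda/4K}$, $\beta=2-1/(4K^2)$ and $m=\lceil52K^2\rceil$. Then $\varepsilon=L^{-1/8}$ and $N^{2-\beta}\le L\le N^{1/4}$.

A set of bonds is *sparse* if it is a union of $m$ classes, in each of which all mutual distances exceed $L$. A bond is in the *bulk* if it is farther than $L$ from the edges. Let $\partial$ be the set of bonds within distance 3 of the edges.

Let $h=1$ on horizontal bonds and $h=0$ on vertical ones. This is the current in a uniform network. Outside $\partial$ we have $Mh=M^Th=1$.

Let $d(e,b)$ be one plus the distance between two bonds. For any bond $x$, define

$$\|F\|_{x,\pm}^2=\sum_e d(e,x)^{\pm\beta}F(e)^2 .$$

Then $|F(x)|\le\|F\|_{x,-}$ and $\sum|FG|\le\|F\|_{x,+}\|G\|_{x,-}$, and $M$ is bounded in these norms. Comparing sums with integrals gives, for sparse $\omega$,

$$\|1\|_{x,-}\le CL^{1/2},\qquad \|1_\omega\|_{x,-}+\|1_\partial\|_{x,-}\le C, \tag{6}$$

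$$\|1_\omega\|_{x,-}\le CL^{-1/2}\ \text{ if }\operatorname{dist}(x,\omega)>L,\qquad \|1_\partial\|_{x,-}\le CL^{-1/4}\ \text{ if $x$ is in the bulk}. \tag{7}$$

Let $\mathcal C_\omega$ be the space of divergence-free flows that carry no net current and vanish on $\omega$. Let $\Pi_\omega$ be the orthogonal projection onto it. Kirchhoff's loop law reads $\Pi_\omega(\rho i)=0$.

A divergence-free flow is the difference, across each bond, of a stream function $\psi$. This function lives on the $N^2$ unit squares and on the two faces above and below the network. For flows in $\mathcal C_\emptyset$, we take $\psi=0$ on both outer faces.

A *patch* is a maximal set of squares connected across bonds of $\omega$. It is *pinned* if a bond of $\omega$ joins it to an outer face. A flow vanishes on $\omega$ exactly when $\psi$ is constant on each patch and takes the adjacent outer value on pinned patches. If $\omega$ is sparse, a patch has at most $m+1$ squares, so $\omega$ does not cut the network.

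**Lemma 1.** *For sparse $\omega$, we have $|\Pi_\omega(e,b)|\le Cd(e,b)^{-2}$, and $\Pi_\omega$ has norm at most $C$ in every $\|\cdot\|_{x,\pm}$.*

*Proof.* First take $\omega=\emptyset$. Then $1-\Pi_\emptyset=\nabla G\nabla^T+hh^T/N_h$, where $G$ is the Green function with both bars grounded. By reflection, $G$ is a signed sum of four Green functions of the $2N\times(2N+2)$ torus. Write each as the time integral of the heat kernel $Q_v$.

On $\mathbb Z^2$, shifting the Fourier contour by $(1+v)^{-1/2}$ gives

$$|\nabla\nabla Q_v(y)|\le C(1+v)^{-2}e^{-c|y|/\sqrt{1+v}}.$$

For $v\le N^2$ we sum this bound over periodic images. For $v>N^2$ the Fourier series on the torus gives the bound $CN^{-4}e^{-cv/N^2}$. Integrating over $v$ proves the kernel estimate. It also shows that entries between neighbouring bulk bonds are within $O(L^{-2})$ of their infinite-lattice values.

Next add the $m$ classes one at a time. Suppose that the estimate holds for $\Pi=\Pi_\omega$, and let $\Lambda$ be the next class. If all flows in $\mathcal C_\omega$ vanish on a bond $e$, the row of $e$ is zero and we drop $e$ from $\Lambda$. Otherwise $e$ lies on the boundary of an unpinned patch. Testing with the flow around that patch gives $\Pi(e,e)\ge1/(4m+4)$. We then have

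$$\Pi_{\omega\cup\Lambda}=\Pi-\Pi_{\cdot\Lambda}(\Pi_{\Lambda\Lambda})^{-1}\Pi_{\Lambda\cdot}.$$

The off-diagonal absolute row sums of $\Pi_{\Lambda\Lambda}$ are at most $C/L$, so we can expand its inverse around the diagonal. A chain of $j$ steps from $e$ to $b$ has a step with $d\ge d(e,b)/j$. The $j$th term is therefore at most $Cj^3(C/L)^{j-1}d(e,b)^{-2}$, and the inverse obeys the kernel estimate. The same longest-step argument applies to the triple product, since $\sum_{b\in\Lambda}d(e,b)^{-2}\le C$ for every $e$.

For the weighted bound we use Stein's argument [9]. Put $y=d(e,x)$ and $y'=d(b,x)$. Conjugating $\Pi_\omega$ by $d(\cdot,x)^{\beta/2}$ changes its $(e,b)$ entry by at most

- $C/[y\,d(e,b)]$ if $y/2\le y'\le2y$;
- $Cy^{\beta/2-2}\,y'^{-\beta/2}$ if $y'<y/2$;
- $Cy'^{-2}$ if $y'>2y$.

Because $\beta<2$, this matrix and its transpose both map the function $1/d(\cdot,x)$ to at most $C/d(\cdot,x)$. By Schur's test the matrix is bounded on $\ell^2$, and so is the projection $\Pi_\omega$. This proves the bound in $\|\cdot\|_{x,+}$, and duality gives the other. ∎

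Now let $\omega'\subset\omega$ be sparse and put $D=\omega\setminus\omega'$. Let $i$ and $i'$ be the currents for $(\omega,\rho)$ and $(\omega',\rho')$.

On each patch of $\omega$ that touches $D$, replace the stream function of $i'$ by a constant. Use the outer value if the patch is pinned, and the value on one of its squares otherwise. The resulting flow $\hat\imath$ vanishes on $\omega$. It differs from $i'$ by at most $C\max|i'|$, and only within distance $C$ of $D$.

**Lemma 2.** *If $\max|\rho-1|\le c$, then in each weighted norm*

$$\|i-i'\|\le C\max|i'|\,\big(\|1_D\|+\|\rho-\rho'\|\big). \tag{8}$$

*Moreover,*

$$X-X'=\sum(\rho-\rho')\,i\,i'+J,\qquad J=\sum\rho\, i\,(\hat\imath-i'). \tag{9}$$

*Proof.* We have $i-\hat\imath\in\mathcal C_\omega$ and $\Pi_\omega(\rho i)=\Pi_\omega(\rho'i')=0$. Hence

$$i-i'=(1-\Pi_\omega)(\hat\imath-i')-\Pi_\omega\big[(\rho-1)(i-i')+(\rho-\rho')i'\big].$$

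Apply Lemma 1 and absorb the term with $\rho-1$ to get (8). The loop law also gives $\sum\rho i\hat\imath=X$ and $\sum\rho'i'i=X'$, which is (9). ∎

### 3.2 Thermal feedback

A *history* $(\omega_s)$ determines all fields through Eq. (1). Define the uniform values by $\bar\rho_s=1+a\bar\tau_{s-1}$ and $\bar\tau_s=u\bar\rho_s$, with $\bar\tau_{-1}=0$. They increase geometrically to $1/(1-au)$ and $\bar\tau$.

**Lemma 3.** *For a history of sparse sets and every $x$,*

$$\|i_s-h\|_{x,-}\le C,\qquad \|\tau_s-\bar\tau_s\|_{x,-}\le Cu. \tag{10}$$

*For the defect-free history, the second bound improves to $CuL^{-1/4}$ for bulk $x$. If two sparse histories have symmetric differences $D_s$, then in each weighted norm*

$$\|\tau_s-\tau'_s\|\le Cu\sum_{k\ge0}4^{-k}\|1_{D_{s-k}}\|,\qquad |X_s-X_s'|\le C\sum_{k\ge0}2^{-k}|D_{s-k}|. \tag{11}$$

*If $\omega'_s\subset\omega_s\subset\omega'_s\cup\{e\}$ for one fixed bond $e$ and all $s$, then*

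$$X_s-X_s'=J_s+O\Big(au\sum_{k\ge0}2^{-k}|D_{s-k}|\Big). \tag{12}$$

*Proof.* Assume (10) at $s-1$. For small $u_0$, we can apply (8) with $\omega'=\emptyset$, $\rho'=\bar\rho_s$ and $i'=h$. It gives $\|i_s-h\|_{x,-}\le C$ for every $x$, so $|i_s|\le C$. Since

$$\tau_s-\bar\tau_s=uM(P_s-\bar\rho_sh)+u\bar\rho_s(Mh-1),$$

it also gives, in $\|\cdot\|_{x,-}$,

$$\|\tau_s-\bar\tau_s\|\le Cu\big(\|1_{\omega_s}\|+\|1_\partial\|+a\|\tau_{s-1}-\bar\tau_{s-1}\|\big).$$

With (6) and (7), this closes the induction and proves the defect-free bound.

For nested histories, let $\delta$ denote the difference between them. By (8),

$$\|\delta P_s\|\le C\|1_{D_s}\|+Cau\|\delta P_{s-1}\|.$$

We may assume $Cau\le1/4$, and iteration gives the first bound in (11). Histories that are not nested are each compared with their intersection.

If only the bond $e$ differs, insert $\delta\rho_s=auM\delta P_{s-1}$ in (9):

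$$\delta X_s=J_s+au\Big[\delta X_{s-1}+\sum(M^Th-1)\,\delta P_{s-1}+\sum(i_si_s'-h)\,M\delta P_{s-1}\Big].$$

By (6) and (10), the last two sums are at most $C\|\delta P_{s-1}\|_{e,+}\le C\sum_k4^{-k}|D_{s-1-k}|$. Also $|J_s|\le C|D_s|$. Iteration gives (12). Changing one bond at a time gives the second bound in (11). ∎

### 3.3 The evolution stays sparse

A *site* is a pair $\sigma=(e,s)$ with $s$ odd and $s\le2e^{K\lambda}$. There are at most $2e^{3K\lambda}$ sites. Attach to each one independent uniform variables $U,V_1,V_2,\dots$ on $[0,1]$. An intact bond $e$ breaks at $s$ if $U\le W_D$. The resulting *defect $\sigma$* recovers at its $j$th opportunity if $V_j\le W_R$.

Put

$$w=e^{-\mu},\qquad \ell=2\lceil15K\lambda/w\rceil,\qquad q=L^{1/20}e^{-\lambda}.$$

We call a quantity *negligible* if it is $O(e^{-10K\lambda})$. The capped $X$ is $O(N^2)$. Events of negligible probability therefore contribute only $O(e^{-3K\lambda})$ to first and second moments, even after summation over sites. This is below all our error terms.

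Since $W_R\ge w$ always, forcing every defect to recover at opportunity $\ell/2$ changes the evolution with negligible probability. We do so from now on, so a defect lasts less than $\ell$ half-steps.

By (10), we can choose $u_0$ so that $\tau\le1/(80K)$ along sparse histories. In that range,

$$W_D\le q,\qquad |\partial_\tau W_D|\le\lambda q,\qquad |\partial_\tau W_R|\le\lambda L^{1/20}w. \tag{13}$$

Write $p=p(u)$. Equation (2) gives $ce^{\mu-\lambda}\le p\le q/w$. Consequently

$$p\le q\ell\le L^{-3},\qquad q\ell\le C\lambda L^{1/20}p. \tag{14}$$

A site is a *seed* if $U\le q$. Two sites are *close* if their bonds are within $L$ and their times are within $2\ell$. A *group* is a connected component of seeds under closeness. Counting spanning trees, the probability that some group has more than $m$ seeds is at most

$$Ce^{3K\lambda}(L^2\ell q)^m\le Ce^{3K\lambda}L^{-m},$$

which is negligible.

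As long as no such group has appeared, the bonds of the seeds from the last $\ell$ half-steps form a sparse set. To see this, number the seeds within each group and use the numbers as classes. By induction and (13), only seeds produce defects, so the history is sparse. The network then survives. The cap on $R$ is not reached, because a sparse set has $O(N^2/L^2)$ bonds and (11) applies.

The same holds if we *forbid* defects at any fixed set of sites.

### 3.4 A single defect

In a uniform network with only $e$ broken, the current is

$$i^*=h-h(e)\,\frac{\Pi_\emptyset(\cdot,e)}{\Pi_\emptyset(e,e)}.$$

This is the classical one-bond solution [10,11]. On the infinite lattice, the resistances between nodes separated by $(1,0)$, $(1,1)$ and $(2,0)$ are $1/2$, $2/\pi$ and $2-4/\pi$ [11]. The entries of $1-\Pi_\emptyset$ are therefore $1/2$ on the diagonal, $1/2-2/\pi$ for collinear neighbours, and $\pm(1/2-1/\pi)$ for perpendicular neighbours.

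For horizontal $e$, the two collinear neighbours thus carry $2(1-2/\pi)$, and the four perpendicular ones carry $\pm(1-2/\pi)$. Hence

$$(Mi^{*2})(e)=\tfrac14(2\cdot4+4)(1-2/\pi)^2=\kappa .$$

For vertical $e$, we have $i^*=h$ and $(Mi^{*2})(e)=1$. On the finite lattice these values hold for bulk $e$ up to $O(L^{-2})$.

Suppose that a bulk bond $e$ is broken and that no other defect is within $L$ of it. By (7), (8) and (10), on $e$ and the bonds within distance 2 of it,

$$i_s=i^*+O(au+L^{-1/2}). \tag{15}$$

The recovery probability is then $W_*[1+O(\Delta)]$ for horizontal $e$, and at least $cW_*$ for vertical $e$.

Let $\xi_\sigma(s)$ indicate that defect $\sigma$ is present at half-step $s$ when all other sites are forbidden. The processes $\xi_\sigma$ are independent. By Lemma 3, their birth probability in the bulk is $\bar W[1+O(\varepsilon)]$ after half-step $\ell$, where $\bar W=e^{-\lambda/(1+\bar\tau)}$. It is at most $C\bar W$ before that.

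Fix $n=2t\ge2\ell$. A defect born at $n-2j+1$ is present at $n+2k$ if it survives $j+k$ opportunities. For a constant recovery probability $W$, summing over $j\ge1$ gives $(1-W)^{k+1}/W$. This is monotone in $W$, and its derivative with respect to $\ln W$ has modulus at most $2/W$. Also $1-W_*\ge c$. For a horizontal bulk bond we obtain

$$\sum_{s}\langle\xi_{(e,s)}(n)\,\xi_{(e,s)}(n+2k)\rangle=p\,[(1-W_*)^k+O(\Delta)].$$

Each of the $O(NL)$ bonds outside the bulk contributes at most $q\ell$. By (14), their total is at most $\varepsilon N^2p$. Products of two means are smaller than the means by a factor $q$. The sum of pulses

$$S_n=2\sum_{\sigma=(e,s)}h(e)\,\xi_\sigma(n)$$

therefore satisfies

$$\langle S_n\rangle=2N_hp\,[1+O(\Delta)],\qquad \operatorname{Cov}(S_n,S_{n+2k})=4N_hp\,[(1-W_*)^k+O(\Delta)]. \tag{16}$$

The same sums, with vertical bonds included, give for every half-step $s$

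$$\sum_\sigma\langle\xi_\sigma(s)\rangle\le CN^2p. \tag{17}$$

Finally, let $X^0_n$ be the deterministic value of $X_n$ without defects. Equation (9) gives $X^0_n-N_h\bar\rho_n=\sum(\rho_n-\bar\rho_n)\,i_nh$. By Lemma 3,

$$X_n^0=N_h\Big[\frac1{1-au}+O(au\,\varepsilon)\Big]. \tag{18}$$

### 3.5 Interactions between defects

**Lemma 4.** *The remainder $Z=X_n-X_n^0-S_n$ satisfies*

$$|\langle Z\rangle|\le CN^2p\,(au+\varepsilon),\qquad \operatorname{Var}Z\le CN^2p\,(au+\varepsilon)^2 .$$

*Proof.* For $\sigma=(e,s_\sigma)$, let $X_n^\sigma$ be the value of $X_n$ with $\sigma$ forbidden. Put

$$Z_\sigma=X_n-X_n^\sigma-2h(e)\xi_\sigma(n).$$

Then $Z-Z_\sigma$ does not depend on the variables attached to $\sigma$. The Efron–Stein inequality [12] gives $\operatorname{Var}Z\le\sum_\sigma\langle Z_\sigma^2\rangle$.

Allowing the sites one at a time also writes $\langle Z\rangle$ as a sum of terms $\langle Z_\sigma\rangle$, each computed with some other sites forbidden. The estimates below hold equally in that case. It thus suffices to bound $\sum_\sigma\langle|Z_\sigma|^j\rangle$ by $CN^2p(au+\varepsilon)^j$ for $j=1,2$. Up to negligible events, only seeds contribute.

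*Step 1: the influence of a seed dies out.* We follow the discrepancies between two coupled evolutions, in the spirit of disagreement percolation [13]. Given that $\sigma$ is a seed, run the copies with and without $\sigma$ on the same random variables. Stop if a group exceeds $m$ seeds.

*Mark* $\sigma$ at $s_\sigma$. Mark any other site at the first half-step when its defect is present in only one copy. A marking is *remote* if the site is not close to any site marked at an earlier half-step. Every marked site lies in the group of $\sigma$ or of a remotely marked site. After $j$ remote markings, at most $(j+1)m$ sites are therefore marked.

Switch the marked defects one at a time. By (11), the temperature difference between the copies is a sum of terms $\delta\tau_s^{\sigma'}$, one for each marked $\sigma'=(e',s')$, with

$$\|\delta\tau_s^{\sigma'}\|_{e',+}\le C\chi(s-s'),\qquad \chi(k)=\min(1,2^{\ell-k}).$$

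A remote marking at half-step $s+1$ requires a uniform variable to fall between the transition probabilities of the two copies. By (13), the contribution of $\sigma'$ to its conditional probability is bounded as follows.

- For breaking, it is at most $\lambda q\sum_b|\delta\tau_s^{\sigma'}(b)|\le C\lambda qL^{1/2}\chi$, by (6).
- For recovery, it is at most $\lambda L^{1/20}w\sum_b|\delta\tau_s^{\sigma'}(b)|$, where $b$ runs over the sparse set of present defects that are not close to $\sigma'$. This sum is at most $C\chi$. If $s<s'+2\ell$, all these $b$ are farther than $L$ from $e'$, and (7) improves the bound to $CL^{-1/2}\chi$.

The times $s\ge s'+2\ell$ make a negligible contribution. Summing over all times, each marked site contributes at most

$$C\lambda\big(q\ell L^{1/2}+w\ell L^{1/20-1/2}\big)\le L^{-1/3}.$$

Reveal the uniform variables one at a time. After $j$ remote markings, the conditional probability of another is at most $(j+1)mL^{-1/3}$. In particular, the probability of any remote marking is at most $mL^{-1/3}$, and that of more than $120K^2$ of them is negligible. So is the probability of a remote marking more than $2\ell$ after the times of all previously marked sites.

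Apart from a negligible event, then, at most $C$ sites are marked, all with times before $s_\sigma+C\ell$. By (11), $|Z_\sigma|\le C$. Moreover, $Z_\sigma$ is negligible unless $n-C\ell\le s_\sigma\le n$, with a larger $C$. This leaves $O(N^2\ell)$ sites.

*Step 2: most seeds act alone.* Call the seed $\sigma$ *regular* if:

- $e$ is in the bulk;
- no other seed is close to $\sigma$;
- there is no remote marking;
- defect $\sigma$ is present exactly when $\xi_\sigma=1$.

The first condition fails for a fraction $O(L/N)$ of the sites. Given that $\sigma$ is a seed, the second fails with probability at most $CL^2\ell q\le C/L$. The third fails with probability at most $mL^{-1/3}$.

For the fourth, compare the full history with the history in which only $\sigma$ is allowed, at times between $s_\sigma-1$ and $s_\sigma+\ell$. Suppose that no close seed has yet appeared and that defect $\sigma$ has so far behaved identically in both. During the last $\ell/2$ half-steps, the histories then differ only at distances greater than $L$ from $e$. By (7) and (11), their temperatures at $e$ differ by $O(L^{-1/2})$. By (13), the probability of a first mismatch under these conditions is at most

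$$C\lambda\,(1+L^{1/20}w\ell)\,L^{-1/2}\le L^{-1/3}.$$

By Step 1 and (14), irregular seeds contribute at most $CN^2\ell qL^{-1/3}\le N^2p\,\varepsilon^2$ to either moment sum.

For a regular seed, the two copies of Step 1 differ only by defect $\sigma$, so (12) applies. If $\xi_\sigma(n)=0$, then $J_n=0$. Otherwise $J_n$ involves only the values of $\rho$, $i$ and $i'$ on the four sides of one square adjacent to $e$. By (8) and (15), these are within $O(au+L^{-1/2})$ of $1$, $i^*$ and $h$. For those three values, (9) gives

$$J=\sum i^{*2}-N_h=\frac{h(e)}{\Pi_\emptyset(e,e)}=2h(e)+O(L^{-2}).$$

Therefore

$$|Z_\sigma|\le C(au+\varepsilon)\sum_{k\ge0}2^{-k}\xi_\sigma(n-k).$$

The last sum is at most 2. By (17), its means add up over $\sigma$ to at most $CN^2p$. ∎

### 3.6 Proof of the theorem

Survival was proved in Section 3.3. Write $X_n=X_n^0+S_n+Z$.

Equations (16) and (18) and Lemma 4 give (3), because $p(1+\mu u)\le\varepsilon$. For the covariance, the Cauchy–Schwarz inequality bounds every term involving $Z$ by $CN^2p(au+\varepsilon)$. Dividing (16) by $\langle X_n\rangle^2=N_h^2[1+O(\Delta)]$ then gives (4).

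Finally, $S_n$ is a sum of independent bounded variables, so it is asymptotically Gaussian when its variance diverges. If $\Delta\to0$, then $\operatorname{Var}Z/\operatorname{Var}S_n\to0$, and $X_n$ has the same limit law. ∎

In conclusion, at low temperature the fitted scaling laws of the stationary regime are replaced by the closed forms (2)–(5). The onset exponents are both 2, the noise grows as the exponential of $I^2$, and its correlations decay at the recovery rate of a locally cooled defect. Extending the solution to dense disorder, or up to the breakdown current, remains open.

## References

[1] C. D. Mukherjee, K. K. Bardhan and M. B. Heaney, Phys. Rev. Lett. **83**, 1215 (1999).

[2] U. N. Nandi, C. D. Mukherjee and K. K. Bardhan, Phys. Rev. B **54**, 12903 (1996).

[3] P. M. Duxbury, P. L. Leath and P. D. Beale, Phys. Rev. B **36**, 367 (1987).

[4] C. Pennetta, L. Reggiani, E. Alfinito and G. Trefan, arXiv:cond-mat/0110646.

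[5] C. Pennetta, L. Reggiani, G. Trefán and E. Alfinito, Phys. Rev. E **65**, 066119 (2002); arXiv:cond-mat/0202268.

[6] C. Pennetta, arXiv:cond-mat/0406648.

[7] C. Pennetta, E. Alfinito, L. Reggiani and S. Ruffo, arXiv:cond-mat/0401352.

[8] C. Pennetta, G. Trefán and L. Reggiani, Phys. Rev. Lett. **85**, 5238 (2000).

[9] E. M. Stein, Proc. Amer. Math. Soc. **8**, 250 (1957).

[10] S. Kirkpatrick, Rev. Mod. Phys. **45**, 574 (1973).

[11] J. Cserti, arXiv:cond-mat/9909120; J. Cserti, G. Dávid and A. Piróth, arXiv:cond-mat/0107362.

[12] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Ch. 3.

[13] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).
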